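\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}

\title[Helmholtz equation with large, rough coefficients]
{The limiting absorption principle for the Helmholtz equation
with large, rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a limiting absorption principle and a scale invariant
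resolvent estimate for the equation $(L+\lambda)v=f$ outside a
starshaped obstacle, with Dirichlet boundary conditions. The principal
part of $L$ may be large, long range and merely measurable: its
derivatives are restricted only by a one-sided bound in the radial
direction. The potentials may be singular and large, and $f$ belongs to
the endpoint Agmon--H\"ormander space.

For Lipschitz coefficients the principle holds at every positive
frequency, on any connected exterior domain. Examples show that the
nontrapping constant and the summability exponents for the radial
derivative of the metric and for the potentials are sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Time harmonic waves produced by a source $f$ outside an obstacle
$\Sigma$ solve the Helmholtz equation
\[
  \Delta v+\lambda v=f \quad\text{in }\Omega=\R^n\setminus\Sigma,
  \qquad \lambda>0 .
\]
The physical solution can be selected in two ways. One can impose the
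\emph{Sommerfeld radiation condition}, which asks that
$\nabla v-i\sqrt\lambda\,\frac{x}{|x|}v$ be negligible at infinity. Or
one can replace $\lambda$ by $\lambda+i\epsilon$ and let
$\epsilon\downarrow0$. The \emph{limiting absorption principle} states
that the limit exists and that the two selections agree. Its proof rests
on a resolvent bound independent of $\epsilon$. For applications to
dispersive equations, the bound should be independent of $\lambda$ too.

For potential perturbations of $\Delta$ the theory goes back to
\cite{Ag,AH,IkS}. Scale invariant estimates were obtained by multiplier
methods in \cite{PV}, and extended to magnetic fields in \cite{Fa,Zu}.
Large potentials are treated in \cite{D,LSV}. Larsen \cite{La} replaced
power decay of the potential by an integrability condition; he needs a
one-sided bound on the radial derivative for the resolvent estimate, and
a bound on the full gradient for the limit.

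When the principal part has variable coefficients, the known results are
mainly of three kinds. Estimates local in frequency follow from
\cite[Chapter 30]{Ho} and \cite{IS} for smooth metrics, or from the
conjugate operator method \cite{ABG}. Estimates uniform in frequency are
proved in \cite{Ta,MMT,RT,CDL1} for metrics with at least two
derivatives; see also \cite{Ma} for exactly homogeneous operators.
Finally, Graham, Pembery and Spence \cite{GPS}, building on \cite{CM},
allow large and discontinuous coefficients with a radial monotonicity
property, provided they are constant outside a ball. The starting point
of this paper is the theorem of Cacciafesta, D'Ancona and Luc\`a
\cite[Theorem 1.1]{CDL}. It gives the limiting absorption principle,
with a uniform estimate and singular potentials, for metrics that are
small perturbations of the identity together with three derivatives.

We treat metrics that are at once large, rough and long range. Let
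$n\ge3$, $r=|x|$, $\hx=x/r$, and
\begin{equation}\label{eq:L}
  Lv=\nabla^b\cdot(a\nabla^bv)-cv,\qquad \nabla^b=\nabla+ib .
\end{equation}
The obstacle $\Sigma$ is a closed set containing the origin; the whole
space corresponds to $\Sigma=\{0\}$. The coefficients are real and
measurable, $a$ is a symmetric matrix, and we always assume
\begin{equation}\label{eq:stand}
  \nu I\le a\le\nu^{-1}I,\qquad b\in H^1_{loc}(\Omega),\qquad
  -\mu r^{-2}-C\le c\le C(1+r^{-2}),
\end{equation}
with $0<\nu\le1$ and $\mu<\nu(n-2)^2/4$. Let $\HH$ be the closure of
$C_c^\infty(\Omega)$ in the norm $\|\nabla^bv\|_{L^2}+\|v\|_{L^2}$. By
Hardy's inequality, $L$ is selfadjoint with form domain $\HH$. We write
$v\in\HH_{loc}$ if $\chi v\in\HH$ for all $\chi\in C_c^\infty(\R^n)$;
this encodes the Dirichlet condition. Equations are understood in the
weak sense, and $v$ is extended by zero outside $\Omega$.

Put $\Omega_R=\Omega\cap\{r<R\}$ and $S_R=\{r=R\}$. The norm
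$\|v\|_{\ell^pL^q}$ is the $\ell^p(\mathbb Z)$ norm of the sequence
$\|v\|_{L^q(2^j\le r<2^{j+1})}$, and
\[
  \|v\|_{\dot X}^2=\sup_{R>0}\frac1{R^2}\int_{S_R}|v|^2dS,\quad
  \|v\|_{\dot Y}^2=\sup_{R>0}\frac1R\int_{\Omega_R}|v|^2,\quad
  \|f\|_{\dot Y^*}=\|r^{1/2}f\|_{\ell^1L^2}.
\]
The radial and tangential parts of a vector $w$ are
$w_R=(\hx\cdot w)\hx$ and $w_T=w-w_R$.

The hypotheses involve a vector field $Z$ close to $x$. The main choices
are $Z=x$ for rough metrics, and $Z=a(x)x$ as in \cite{CDL}. The only
relevant component of the magnetic field is the vector $\beta$ given by
\[
  \beta_k=\textstyle\sum_jZ_j(\partial_jb_k-\partial_kb_j).
\]
Inequalities involving $Z\cdot\nabla$ are meant in the sense of
distributions, and inequalities between matrices in the sense of
quadratic forms.

\medskip
\textsc{Assumption (A)}. Let $\theta\in(0,1]$, $A,K\ge0$, $\kappa>0$.
There are a Lipschitz vector field $Z$ on $\R^n$ and a function
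$\eta=\eta(r)$, with $0\le\eta\le1$ and
$\|\eta\|_{\ell^1L^\infty}<\infty$, such that the following hold in
$\Omega$.
\begin{enumerate}[label=(\roman*)]
\item The forward flow of $Z$ maps $\Omega$ into itself, and
  $r^{-1}|Z-x|+|DZ-I|\le\kappa\eta$.
\item $Z\cdot\nabla a\le(2-\theta)\eta\,a$ and
  $|(a\hx)_T|^2\le\nu^{-2}\eta$.
\item $|\beta|\le\kappa r^{-1}+K\eta^{1/2}$.
\item $c=c_1+c_2$, where $r|c_2|\le\kappa r^{-1}+K\eta$ and
  \[
    -\kappa r^{-2}-K^2\le c_1\le Ar^{-2}+K^2,\qquad
    Z\cdot\nabla c_1\le\kappa r^{-2}+K^2\eta .
  \]
  If $n=3$, we also require
  $\|r^2(c+Kr^{-1}+K^2)_-\|_{\ell^1L^\infty}\le\kappa$.
\end{enumerate}

\medskip
For $Z=x$, condition (i) says that $\Sigma$ is starshaped. To formulate
the radiation condition we also assume
\begin{equation}\label{eq:asy}
  a\hx-\hx\to0\quad\text{and}\quad c\to0
  \qquad\text{uniformly as }r\to\infty,
\end{equation}
with no rate. Lower limits of integrals over spheres are essential lower
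limits. Our main result is the following.

\begin{theorem}[Limiting absorption principle]\label{the:main}
There are $\kappa,C_0>0$, depending only on $n,\nu,\theta,A$, with the
following property. Assume (A) and \eqref{eq:asy}. Let $\lambda>0$,
$\lambda\ge K^2/\kappa^2$, and $f\in\dot Y^*$. Then the equation
$(L+\lambda)v=f$ has a unique solution $v\in\dot Y\cap\HH_{loc}$ such that
\begin{equation}\label{eq:somm}
  \liminf_{R\to\infty}\int_{S_R}|\nabla^bv-i\sqrt\lambda\,\hx v|^2dS=0 .
\end{equation}
This solution is the limit in $\HH_{loc}$ of
$(L+\lambda+i\epsilon)^{-1}f$ as $\epsilon\downarrow0$. It satisfies
\begin{equation}\label{eq:somm2}
  \lim_{R\to\infty}\frac1R\int_{\Omega_R}
  |\nabla^bv-i\sqrt\lambda\,\hx v|^2=0
\end{equation}
and, with $C=C_0\exp(C_0\|\eta\|_{\ell^1L^\infty})$,
\begin{multline}\label{eq:smoo}
  \|v\|_{\dot X}+\lambda^{1/2}\|v\|_{\dot Y}+\|\nabla^bv\|_{\dot Y}
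  +\|r^{-1/2}(\nabla^bv)_T\|_{L^2}\\
  +(n-3)\|r^{-3/2}v\|_{L^2}\le C\|f\|_{\dot Y^*}.
\end{multline}
\end{theorem}

If $K=0$, all frequencies are covered. The limit $\epsilon\uparrow0$
follows by complex conjugation and gives the incoming solution. Compared
with \cite[Theorem 1.1]{CDL}, the gains are these.
\begin{itemize}
\item Neither $a-I$ nor $\|\eta\|_{\ell^1L^\infty}$ has to be small.
\item Bounds on three derivatives of $a$ are replaced by an upper bound
  on one directional derivative. Of the matrix $a-I$, only the
  component $(a\hx)_T$ needs a rate of decay, and square summability is
  enough.
\item The long range part of $\beta$ need only be square summable, and
  there is no extra condition on the magnetic field when $n=3$.
\item The obstacle may be irregular and unbounded.
\item The source is any element of $\dot Y^*$, with no extra decay.
\end{itemize}
Remark \ref{rem:CDL} makes the comparison precise, and explains why one
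hypothesis of \cite{CDL} has to be corrected.

Our second result removes the restrictions on the frequency and on the
shape of the obstacle. Apart from \eqref{eq:stand}, it involves only the
behaviour of the coefficients at infinity.

\begin{theorem}[All frequencies]\label{the:all}
Let $\Sigma$ be compact and assume \eqref{eq:asy}. Suppose that there
are a Lipschitz field $Z$, a function $\eta(r)\in\ell^1L^\infty$ and a
splitting $c=c_1+c_2$ such that, for large $r$,
\begin{equation}\label{eq:inf}
\begin{gathered}
  r^{-1}|Z-x|+|DZ-I|+|(a\hx)_T|^2+|\beta|^2+r|c_2|\le\eta,\\
  Z\cdot\nabla a\le\eta I,\qquad Z\cdot\nabla c_1\le\eta .
\end{gathered}
\end{equation}
\begin{enumerate}
\item If $\lambda>0$ is not an eigenvalue of $-L$, all the conclusions
  of Theorem \ref{the:main} hold, with \eqref{eq:smoo} replaced by
  \[
    \sup_{R\ge1}\frac1R\int_{\Omega_R}(|\nabla^bv|^2+|v|^2)
    \le C\|f\|_{\dot Y^*}^2 .
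  \]
  The constant is uniform on compact sets of such $\lambda$.
\item Suppose also that $\Omega$ is connected, that $a,b$ are locally
  Lipschitz in $\Omega$, and that $Z=ax$ and
  $|a-I|+r|\nabla a|\le\eta$ for large $r$. Then $-L$ has no positive
  eigenvalues, so that (1) holds for every $\lambda>0$. If in addition
  (A) holds, then \eqref{eq:smoo} holds for all $\lambda\ge\lambda_0$,
  for any $\lambda_0>0$, with a constant depending on $\lambda_0$ and $L$.
\end{enumerate}
\end{theorem}

Eigenvalues cannot be excluded in (1), since compactly supported
eigenfunctions exist for some H\"older continuous $a$ \cite{Fi}. For
related results on the absence of eigenvalues see \cite{KT,BG}. Even for
$L=\Delta-c$, Theorem \ref{the:all} gives the limit under a one-sided
condition on $c_1$, although our dyadic summability is somewhat more
restrictive than the integrability assumed in \cite{La}.

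In Section \ref{sec:ex} we show that Theorem \ref{the:main} fails for
$\theta=0$. It also fails if the summability exponent is increased for
any one of $x\cdot\nabla a$, $rc_2$ and $\beta$. We do not know whether
the condition on $(a\hx)_T$ is necessary.

The proof is organized as follows.
\begin{itemize}
\item In Section \ref{sec:smoo} we prove the resolvent estimate. The
  multipliers are of Morawetz type, as in \cite{PV,CDL}, but they are
  used differently in three respects. First, instead of integrating by
  parts, we compare $v$ with its translates along a flow, in the spirit
  of Savar\'e \cite{Sa}; this requires no regularity. Second, errors are
  not absorbed by smallness. The energy at one scale is bounded by
  errors at strictly larger scales, and a discrete Gronwall argument
  closes the estimate. Third, below one wavelength we replace the
  weight $1/r$ by a Green potential of $\nabla\cdot a\nabla$.
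\item In Section \ref{sec:rad} we derive the radiation condition, and in
  Section \ref{sec:proof} we prove Theorem \ref{the:main}.
\item In Section \ref{sec:all} we prove Theorem \ref{the:all}, using the
  classical compactness argument (see \cite{IkS}) and a Carleman
  estimate.
\end{itemize}

\begin{remark}[Examples]
Let $\Sigma$ be starshaped, $b=0$, $c=0$ and $a=\alpha(x)I$, where
$\nu\le\alpha\le\nu^{-1}$ is any measurable function that is
nonincreasing along rays. Then (A) holds with $Z=x$ and $\eta=0$. By
Theorem \ref{the:smoo} below, the resolvent estimate holds at all
frequencies with a constant depending only on $n,\nu$. Theorem
\ref{the:main} applies if $\alpha\to1$ at infinity, however slowly. We
may add $c=Ar^{-2}$ with any $A\ge0$. In $\R^3$ we may add an
Aharonov--Bohm potential of any flux, by including its axis in $\Sigma$.
Potentials $Cr^{-s}$ with $0<s<2$ and $C\in\R$ satisfy (iv) for some
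$K$, and also \eqref{eq:inf}.
\end{remark}

\begin{remark}[The hypotheses of \cite{CDL}]\label{rem:CDL}
We refer to the arXiv version of \cite{CDL}. Take $Z=ax$. The boundary
condition assumed there makes $\Omega$ invariant under the flow, by
Nagumo's theorem, and the hypotheses on $a$ and $b$ imply (i)--(iii).
The short range potential $c_S$ is an admissible $c_1$ if
$|a-I|r^3|\nabla c_S|$ is small and, for $n=3$, the last condition in
(iv) holds. Both requirements appear in Assumption (A$_0$) of
\cite{CDL}. Our $\kappa$ is allowed to depend on $\sup r^2c_S$.

The long range potential is only assumed there to satisfy
$\langle x\rangle^\delta|c_L|\le K$, with $\delta<1$. This is not
enough: uniqueness can fail for arbitrarily small $K$, by Proposition
\ref{pro:ex}(3). One needs an extra factor $r$, as in \cite{D}, or a
bound on a derivative. Condition (iv) allows both. Finally, the
tangential term in \eqref{eq:smoo} must carry the weight $r^{-1/2}$ by
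scaling, and by (ii) it controls the same norm of $(a\nabla^bv)_T$.
\end{remark}

\section{The smoothing estimate}\label{sec:smoo}

The resolvent estimate does not require \eqref{eq:asy}. In particular,
$a$ may have a discontinuous limit at infinity that depends on the
direction.

\begin{theorem}[Smoothing estimate]\label{the:smoo}
Assume (A), with $\kappa$ small in terms of $n,\nu,\theta,A$. Let
$z\in\mathbb C\setminus\R$, and suppose that $K=0$ or
$\Re z\ge K^2/\kappa^2$. Then $v=(L+z)^{-1}f$ satisfies \eqref{eq:smoo}
with $|z|$ in place of $\lambda$.
\end{theorem}

\subsection{Notations}

We write $z=\lambda+i\epsilon$, $a(w,w')=aw\cdot\overline{w'}$,
$a(w)=a(w,w)$ and $\ha=a(\hx)$. For a solution of $(L+z)v=f$ we put
$\xi=\nabla^bv$, $\xi_r=\hx\cdot\xi$ and
\begin{gather*}
  e=|\xi|^2+(1+r^{-2})|v|^2,\qquad
  M(R)=\frac1R\int_{\Omega_R}e,\qquad M^*(R)=\sup_{R'\ge R}M(R'),\\
  N=\int\min(r,1)|f|\,e^{1/2}\lesssim\|f\|_{\dot Y^*}M^*(1)^{1/2}.
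\end{gather*}
Since $|\nabla|v||\le|\xi|$, the Hardy and trace inequalities on a ball give
\begin{equation}\label{eq:hardy}
  \int_{\Omega_R}\frac{|v|^2}{r^2}+\frac1R\int_{S_R}|v|^2dS
  \le C_n\int_{\Omega_R}\Bigl(|\xi|^2+\frac{|v|^2}{R^2}\Bigr).
\end{equation}
In particular $\dot Y^*\subset\HH^*$, so $(L+z)^{-1}f\in\HH$ is defined
for $f\in\dot Y^*$ and $\epsilon\ne0$. We fix a smooth nondecreasing
function $\zeta$ that vanishes near $[0,1]$ and equals $1$ on $[2,\infty)$.

We say that \emph{(A) holds for $r>\rho$}, where $\rho\ge1$, if
$\Sigma\subset\{r<\rho\}$ and the pointwise inequalities in (i)--(iv)
hold for $r>\rho$. We then set $c_1=c$, $c_2=0$ for $r\le\rho$, and
constants may depend on those in \eqref{eq:stand}. The case $\rho=0$
means (A) as stated. In both cases the flow of $gZ$ maps $\Omega$ into
itself for every bounded Lipschitz $g(r)\ge0$, provided $g$ vanishes
near $[0,\rho]$ if $\rho>0$.

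\subsection{The basic inequality}

\begin{lemma}\label{lem:mor}
Let $g\ge0$ and $\phi$ be real, radial, Lipschitz and compactly
supported. Suppose that the forward flow of $gZ$ preserves $\Omega$, and
that near the support of $g$
\[
  |Z|\lesssim r,\qquad |\beta|\lesssim r^{-1},\qquad
  Z\cdot\nabla a\le\gamma a,\qquad Z\cdot\nabla V\le W .
\]
Here $\gamma,V,W$ are real, and $\gamma,r^2V,r^2W$ are bounded on bounded
sets. Let $v\in\HH_{loc}$ solve $\nabla^b\cdot(a\nabla^bv)-Vv=F$, with
$rF\in L^2_{loc}(\R^n)$. Put $\LL=a(\xi)+V|v|^2$,
$\DD v=2gZ\cdot\xi+\phi v$ and
\begin{align*}
  I={}&2\Re a(\xi,D(gZ)^T\xi)+(\phi-\dv(gZ))\LL-g\gamma a(\xi)-gW|v|^2\\
  &-2g\Re a(\xi,i\beta v)+\Re a(\xi,v\nabla\phi).
\end{align*}
Then $\int_\Omega\bigl(I+\Re(F\,\overline{\DD v})\bigr)\le0$.
\end{lemma}

\begin{proof}
After multiplying $v$ by a cutoff equal to $1$ on a large ball, we may
assume that $v\in\HH$ has bounded support; the equation will only be
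used inside that ball. Let $\Phi_t$, $0\le t\le1$, be the flow of $gZ$.
It is bi-Lipschitz, and $|\Phi_t(y)|\simeq|y|$ on $\Omega$. Set
\[
  \Theta_t=\int_0^t(gZ\cdot b)\circ\Phi_s\,ds,\qquad
  \beta_t=\int_0^tD\Phi_s^T\,(g\beta)\circ\Phi_s\,ds .
\]
Then $D\Phi_t^T\,b\circ\Phi_t=b+\nabla\Theta_t+\beta_t$. For smooth $b$
this follows by differentiating in $t$, and in general by approximation
in $H^1_{loc}(\Omega)$. Define $v_t$ by
$v_t\circ\Phi_t=e^{-i\Theta_t}v$, and $v_t=0$ outside $\Phi_t(\Omega)$.
For $v\in C_c^\infty(\Omega)$, the function $v_t$ is bounded, lies in
$H^1$ and has compact support in $\Omega$. Hence $v_t\in\HH$, and
\begin{equation}\label{eq:vt}
  D\Phi_t^T(\nabla^bv_t)\circ\Phi_t=e^{-i\Theta_t}(\xi+i\beta_tv),\qquad
  v_t-v=-\int_0^t(gZ\cdot\xi)_s\,ds .
\end{equation}
Since $|\beta_t|\lesssim t/r$, these facts extend to $v\in\HH$ by
Hardy's inequality and density. The maps $v\mapsto v_t$ are strongly
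continuous on $L^2(r^{-2}dx)$, so $(v_t-v)/t\to-gZ\cdot\xi$ in this space.

Let $q(w)=\int a(\nabla^bw)+V|w|^2$. Testing the equation with $v_t-v$ gives
\[
  q(v_t)-q(v)=q(v_t-v)-2\Re\int F\,\overline{(v_t-v)} .
\]
The gradient term in $q(v_t-v)$ is nonnegative and the other term is
$O(t^2)$. Therefore
\begin{equation}\label{eq:low}
  \liminf_{t\downarrow0}\frac{q(v_t)-q(v)}t
  \ge2\Re\int F\,\overline{gZ\cdot\xi}.
\end{equation}

For the upper bound, note that if $u,h\in L^\infty_{loc}(\Omega)$ and
$gZ\cdot\nabla u\le h$, then
$u\circ\Phi_t\le u+\int_0^th\circ\Phi_s\,ds$ a.e. Indeed, one can
mollify $u$ and integrate along the flow, because the commutator of the
mollifier with $gZ\cdot\nabla$ tends to zero in $L^1_{loc}$
\cite[Lemma II.1]{DL}. Changing variables and using \eqref{eq:vt}, we have
\[
  q(v_t)=\int\Bigl[(a\circ\Phi_t)\bigl(D\Phi_t^{-T}(\xi+i\beta_tv)\bigr)
  +(V\circ\Phi_t)|v|^2\Bigr]\det D\Phi_t .
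\]
Replace $a\circ\Phi_t$ and $V\circ\Phi_t$ by the upper bounds just
obtained. The resulting difference quotients converge in measure, and
are dominated by a multiple of $|\xi|^2+r^{-2}|v|^2$. Thus
\begin{multline*}
  \limsup_{t\downarrow0}\frac{q(v_t)-q(v)}t\le
  \int\Bigl[g\gamma a(\xi)+gW|v|^2-2\Re a(\xi,D(gZ)^T\xi)\\
  +2g\Re a(\xi,i\beta v)+\dv(gZ)\LL\Bigr].
\end{multline*}
Combine this with \eqref{eq:low}, and add the identity
$\int\phi\LL+\Re a(\xi,v\nabla\phi)+\Re(F\phi\overline v)=0$, obtained
by testing the equation with $\phi v$.
\end{proof}

\subsection{Preliminary estimates}

In the next two lemmas $f\in\dot Y^*$ and $(L+z)v=f$. The constants
depend also on upper bounds for $|z|$ and $K$.

\begin{lemma}\label{lem:en}
If $v\in\HH$, then $|\epsilon|\int e\lesssim N$. If $v\in\HH_{loc}$ and
$R\ge1$, then
\begin{equation}\label{eq:cacc}
  \int_{\Omega_R}e\lesssim\int_{\Omega_{2R}}
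  \bigl(|v|^2+\min(r,1)^2|f|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Testing the equation with $v$ we get
\begin{equation}\label{eq:en}
  \epsilon\int|v|^2=\Im\int f\overline v,\qquad
  \int a(\xi)+(c-\lambda)|v|^2=-\Re\int f\overline v .
\end{equation}
By \eqref{eq:stand} and Hardy's inequality, the second identity gives
$\int e\lesssim\int|v|^2+N$. The first claim follows. For the second,
test with $\chi^2v$, where $\chi=1-\zeta(r/R)$. This gives
$\int a(\nabla^b(\chi v))+(c-\lambda)|\chi v|^2
=\int a(\nabla\chi)|v|^2-\Re\int f\chi^2\overline v$,
and we apply Hardy's inequality to $\chi v$.
\end{proof}

\begin{lemma}[Estimate near the origin]\label{lem:in}
Assume (A) with $\kappa$ small, and let $v\in\HH$. Then
\[
  \|v\|_{\dot X}^2+\|v\|_{\dot Y}^2+\|\xi\|_{\dot Y}^2
  +\int_{\Omega_1}\frac{|\xi|^2}r+(n-3)\int\frac{|v|^2}{r^3}
  \lesssim M^*(1)+\|f\|_{\dot Y^*}^2 .
\]
\end{lemma}

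\begin{proof}
Extend $a$ by $I$ outside $\Omega$. By Aronson's theorem \cite{Ar}, the
heat kernel of $\nabla\cdot a\nabla$ on $\R^n$ has upper and lower
Gaussian bounds depending only on $n,\nu$. Integrating in time, we see
that the kernel of $(1-\nabla\cdot a\nabla)^{-1}$ is
$\lesssim|x-y|^{2-n}e^{-|x-y|/C}$ everywhere, and
$\gtrsim|x-y|^{2-n}$ for $|x-y|\le2$. For integers $j\le0$, let
$w_j\in H^1(\R^n)$ solve
\[
  -\nabla\cdot a\nabla w_j+w_j=\mu_j:=2^{-3j}\mathbf 1_{r<2^j}.
\]
Then
\begin{equation}\label{eq:wj}
  w_j\simeq\frac{2^{j(n-3)}}{\max(r,2^j)^{n-2}}\quad(r\le1),\qquad
  0\le w_j\lesssim2^{j(n-3)}e^{-r/C}\quad(r\ge1).
\end{equation}
For $u\in C_c^\infty(\Omega)$, testing the equation for $w_j$ with
$w_j|u|^2$ shows that $\|u\nabla w_j\|_{L^2}\le C_j\|u\|_\HH$. So
multiplication by $w_j$ is bounded on $\HH$. Testing with $|u|^2$ gives
\[
  \Re\int a(\nabla^bu,\nabla^b(w_ju))
  =\int w_ja(\nabla^bu)+\frac12\int(\mu_j-w_j)|u|^2,
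\]
and this extends to $u\in\HH$. We may therefore test $(L+z)v=f$ with
$w_jv$. Put
\[
  h_j=2^{-j}\int_{\Omega_{2^j}}\Bigl(|\xi|^2+\frac{|v|^2}{r^2}\Bigr),
  \qquad d=r^2(c+Kr^{-1}+K^2)_- .
\]
Using \eqref{eq:hardy} and \eqref{eq:wj}, we obtain
\begin{equation}\label{eq:hj}
  h_j+\int w_j|\xi|^2\le C(n,\nu)\int w_j
  \Bigl(|f||v|+\frac d{r^2}|v|^2+C\bigl(1+\tfrac1r\bigr)|v|^2\Bigr).
\end{equation}
By (iv) we have $d\le2\kappa$, and $\|d\|_{\ell^1L^\infty}\le\kappa$ if $n=3$.

Fix an integer $l<0$ and let $m=1/\max(r,2^l)$. If $n\ge4$, set
$Q=\sum_{j=l}^0h_j$ and sum \eqref{eq:hj} over $l\le j\le0$; note that
$\sum_{j=l}^0w_j\simeq m$ for $r\le1$. If $n=3$, set
$Q=\max_{l\le j\le0}h_j$ and take the maximum in \eqref{eq:hj}; now
$w_j\lesssim m\simeq w_l$ for $r\le1$. In both cases $Q<\infty$.
Splitting $\Omega_1$ into $\Omega_{2^l}$ and dyadic shells, we find
\[
  \int_{\Omega_1}m|f||v|\lesssim\|f\|_{\dot Y^*}Q^{1/2},\qquad
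  \int_{\Omega_1}m\frac d{r^2}|v|^2\le C_n\kappa Q .
\]
The last term of \eqref{eq:hj} and the region $r>1$ contribute
$O(M^*(1)+\|f\|_{\dot Y^*}^2)$. For small $\kappa$ we conclude that
\[
  Q+\int_{\Omega_1}m|\xi|^2\lesssim M^*(1)+\|f\|_{\dot Y^*}^2 .
\]
Let $l\to-\infty$. This bounds $\sup_jh_j$ and
$\int_{\Omega_1}|\xi|^2/r$, and also $\int_{\Omega_1}|v|^2/r^3$ if
$n\ge4$. The scales $R\ge1$ are controlled by $M^*(1)$, and the $\dot X$
norm is estimated by \eqref{eq:hardy}.
\end{proof}

\subsection{Choice of the weights and main terms}

In this subsection we assume that (A) holds for $r>\rho$, with
$\rho=0$ or $\rho\ge1$, and that
\begin{equation}\label{eq:norm}
  \tfrac12\le\lambda\le2,\qquad|\epsilon|\le1,\qquad K\le\kappa\le1 .
\end{equation}
We apply Lemma \ref{lem:mor} with $V=c_1-\lambda$,
$W=\kappa r^{-2}+K^2\eta$, $\gamma=(2-\theta)\eta$ and
$F=f-i\epsilon v+c_2v$. The weights have the form
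\begin{equation}\label{eq:wts}
  g=\frac\psi r,\qquad\phi=(n-1)\frac\psi r+\phi_1,\qquad
  \psi+r|\psi'|+r|\phi_1|+r^2|\phi_1'|\lesssim1,
\end{equation}
where $\psi\ge0$ is constant and $\phi_1=0$ for large $r$. Set
\[
  J=I+\Re(c_2v\,\overline{\DD v}),\qquad\omega=\eta+r^{-1}.
\]

\begin{lemma}\label{lem:out}
For $r>\max(\rho,1)$ we have
\[
  J\ge\nu\frac\psi r|\xi_T|^2+2\psi'\Re a(\xi,\xi_R)
  +(\phi_1-\psi')\LL-C\frac\omega re .
\]
\end{lemma}

\begin{proof}
We have $D(gx)^T\xi=\frac\psi r\xi_T+\psi'\xi_R$ and
$\dv(gx)=(n-1)\frac\psi r+\psi'$. By (i), replacing $x$ by $Z$ produces
an error $O(\eta e/r)$. By (ii),
\begin{equation}\label{eq:cross}
  |a(\xi_R,\xi_T)|\le\nu^{-1}\eta^{1/2}|\xi||\xi_T|,
\end{equation}
so that $2\Re a(\xi,\xi_T)\ge\frac32\nu|\xi_T|^2-C\eta|\xi|^2$. Since
$\beta\cdot Z=0$, we have $|\beta\cdot\hx|\le\eta|\beta|$, and hence
$|\beta\cdot a\hx|\lesssim\eta^{1/2}|\beta|$. As
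$|\beta|^2\lesssim\omega$, it follows that
\[
  2|a(\xi,i\beta v)|\lesssim|\beta||v|(|\xi_T|+\eta^{1/2}|\xi|),\qquad
  2|a(\xi,i\beta v)|\le\tfrac\nu2|\xi_T|^2+C\omega e .
\]
The remaining terms are $O(\omega e/r)$, because
$\gamma+W+r|c_2|+r|\nabla\phi|\lesssim\omega$.
\end{proof}

The weights \eqref{eq:wts} are not compactly supported, so we must
account for a boundary term at infinity. Suppose that $M^*(1)<\infty$
and $|\epsilon|\int e<\infty$. Let $E_j\subset[j,\infty)$ be bounded sets
of positive measure, and $\chi_j(r)=|E_j\cap[r,\infty)|/|E_j|$. Replacing
$g,\phi$ by $\chi_jg,\chi_j\phi$ changes $J$ into $\chi_jJ+\chi_j'B$,
where for large $r$
\begin{equation}\label{eq:B}
\begin{split}
  B&=2g\Re a(\xi,(Z\cdot\xi)\hx)-g(Z\cdot\hx)\LL+\phi\Re a(\xi,v\hx)\\
  &=\psi\bigl(a(\xi_R)-a(\xi_T)+(\lambda-c_1)|v|^2\bigr)+O(\omega e).
\end{split}
\end{equation}
For large $r$ we have $J\ge-C\omega e/r$, and this function is
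integrable at infinity. Lemma \ref{lem:mor} and Fatou's lemma give
\begin{equation}\label{eq:master}
  \int J+\Re\bigl((f-i\epsilon v)\overline{\DD v}\bigr)\le
  B_\infty:=\liminf_{j\to\infty}\frac1{|E_j|}\int_{E_j}\int_{S_r}B\,dS\,dr .
\end{equation}
The sets $E_j$ can be chosen so that $B_\infty=0$ whenever
\begin{equation}\label{eq:condinf}
  \liminf_{R\to\infty}\int_{S_R}e\,dS=0,
\end{equation}
and in particular when $v\in\HH$.

\begin{proposition}\label{pro:main}
There are $\kappa,R_0>0$, depending only on $n,\nu,\theta,A$, such that
the following holds. Let $(L+z)v=f\in\dot Y^*$. Suppose that $v\in\HH$,
or that $\epsilon=0$ and $v\in\dot Y\cap\HH_{loc}$ satisfies
\eqref{eq:condinf}. Then for every dyadic $R\ge R_0+4\rho$
\begin{equation}\label{eq:mainest}
  M^*(R)+\int_{r>R}\frac{|\xi_T|^2}r\le
  Ce^{C\|\eta\|_{\ell^1L^\infty}}
  \Bigl(N+\frac1R\int_{\Omega_{2\rho}}e\Bigr).
\end{equation}
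\end{proposition}

\begin{proof}
By Lemma \ref{lem:en}, $M^*(1)<\infty$ and $|\epsilon|\int e\lesssim N$.
Let $\Psi$ be smooth and concave, with $\Psi(s)=s$ for $s\le1$ and
$\Psi=3/2$ for $s\ge2$. Choose
\[
  \psi=\Psi(r/R),\qquad\phi_1=\psi'-\frac\tau R\chi,\qquad
  \chi=1-\zeta(2r/R),
\]
where $\tau\in(0,1)$ is fixed below. If $\rho>0$, multiply $g$ and $\phi$
by $\zeta(r/\rho)$. Since
$|\DD v|\lesssim\min(r,1)e^{1/2}$, inequality \eqref{eq:master} gives
$\int J\lesssim N$.

In the region $r>R$ we have $\phi_1=\psi'$, $0\le\psi'\le\psi/r$ and
$\psi\ge1$. Lemma \ref{lem:out} and \eqref{eq:cross} yield
\[
  J\ge\frac\nu2\frac{|\xi_T|^2}r-C\frac\omega re .
\]

In the region $2\rho<r<R$ we have $g=1/R$ and $\phi=(n-\tau\chi)/R$.
Here we use only $\eta\le1$ and $K\le\kappa$. The terms containing
$Z-x$, $DZ-I$, $W$, $\beta$ and $c_2$ are $O(\kappa e/R)$, and the term
containing $\nabla\phi$ is $O(e/R^2)$. Since
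$2a(\xi)-\gamma a(\xi)\ge\theta a(\xi)$, we get
\begin{equation}\label{eq:vir}
  RJ\ge(\theta-\tau)a(\xi)+\tau\lambda\chi|v|^2-\tau A\frac{|v|^2}{r^2}
  -C_1\Bigl(\kappa+\frac1R\Bigr)e,
\end{equation}
with $C_1=C_1(n,\nu,A)$. For $r\le2\rho$ both sides of \eqref{eq:vir}
are $O(e)$. Fix $\tau$ so that $\tau\le\theta/4$ and
$\tau AC_n\le\theta\nu/4$. Integrating and using \eqref{eq:hardy}, we obtain
\[
  \int_{\Omega_R}J\ge c_0M(R/2)-C_1'\Bigl(\kappa+\frac1R\Bigr)M(R)
  -\frac CR\int_{\Omega_{2\rho}}e,
\]
where $c_0>0$ and $C_1'$ depend only on $n,\nu,\theta,A$. Choose $\kappa$
and $R_0\ge2$ so that $C_1'(\kappa+1/R_0)\le c_0/2$.

Now fix $2^{i_0}\ge R_0+4\rho$. For $i\ge i_0-1$ let $\omega_i$ be the
supremum of $\omega$ on $[2^i,2^{i+1})$, and put
\[
  M_i=\sup_{l\ge i}M(2^l),\qquad
  N'=N+2^{-i_0}\int_{\Omega_{2\rho}}e,\qquad
  T_i=N'+\sum_{j\ge i}\omega_jM_{j+1}.
\]
Taking $R=2^i$ with $i\ge i_0$, and adding the two regions, we have proved
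\[
  M(2^{i-1})+\int_{r>2^i}\frac{|\xi_T|^2}r\le\tfrac12M(2^i)+C_2T_i
\]
after enlarging $C_2$ if necessary. The sequence $T_i$ is nonincreasing
and the $M_i$ are finite, so $M_{i-1}\le2C_2T_i$. Hence
\[
  T_i-T_{i+1}=\omega_iM_{i+1}\le2C_2\omega_iT_{i+2}\le2C_2\omega_iT_{i+1}.
\]
Since $T_i\to N'$ as $i\to\infty$, we conclude that
$T_{i_0}\le N'\exp(2C_2\sum_{j\ge i_0}\omega_j)$. The sum is at most
$\|\eta\|_{\ell^1L^\infty}+2$, and \eqref{eq:mainest} follows.
\end{proof}

\subsection{Conclusion of the proof}

We now prove Theorem \ref{the:smoo}. A dilation preserves the estimate.
It also preserves (A), except that $K$ scales like $|z|^{1/2}$ and dyadic
norms change by a factor at most $2$. So we may assume $|z|=1$ and
$K\le\kappa$. For small $\kappa$, the constants in \eqref{eq:stand} then
depend only on $n,\nu,A$. We claim that
\begin{equation}\label{eq:outer}
  M^*(1)+\int_{r>1}\frac{|\xi_T|^2}r\lesssim N .
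\end{equation}
If $\lambda\ge1/2$, this follows from Proposition \ref{pro:main} with
$\rho=0$, since $\int_{\Omega_R}e=RM(R)$ controls the scales between $1$
and $R\simeq R_0$. If $|\epsilon|\ge1/2$, Lemma \ref{lem:en} gives
$\int e\lesssim N$. In the remaining case $\lambda\le-1/2$, so $K=0$, and
$\int e\lesssim N$ follows from the second identity in \eqref{eq:en}.

Since $N\lesssim\|f\|_{\dot Y^*}M^*(1)^{1/2}$, the left side of
\eqref{eq:outer} is $\lesssim\|f\|_{\dot Y^*}^2$. Lemma \ref{lem:in}
completes the proof.\qed

\section{The radiation estimate}\label{sec:rad}

In this section we assume \eqref{eq:asy}, \eqref{eq:norm} and (A) for
$r>\rho$, with $\kappa$ as in Proposition \ref{pro:main}. Note that
$c_1\to0$ at infinity. For large $R$ we take $\phi_1=0$ and
\[
  \psi=0\ \text{ for }r\le R,\qquad
  \psi=\frac rR-1\ \text{ for }R\le r\le2R,\qquad
  \psi=1\ \text{ for }r\ge2R .
\]
We have $2\Re a(\xi,\xi_R)-\LL=a(\xi_R)-a(\xi_T)+(\lambda-c_1)|v|^2$.
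Thus Lemma \ref{lem:out} and \eqref{eq:master} give
\begin{multline}\label{eq:rad}
  \int\psi'(|\xi_r|^2+\lambda|v|^2)+\nu\int\frac\psi r|\xi_T|^2\\
  \le\nu^{-1}\int\psi'|\xi_T|^2+2|\epsilon|\int\psi|\xi_r||v|+B_\infty+o(1).
\end{multline}
Here and below $o(1)$ tends to zero as $R\to\infty$, uniformly when
$M^*(1)$ and $|\epsilon|\int e$ are bounded and $f$ ranges in a compact
subset of $\dot Y^*$. In \eqref{eq:rad} it collects the integrals over
$r>R$ of $\omega e/r$, $|f|e^{1/2}$, $|\epsilon|\eta e$ and
$\psi'(|\ha-1|+|c_1|)e$.

\begin{proposition}\label{pro:rad}
Let $z_j=\lambda_j+i\epsilon_j\to1$ with $\epsilon_j>0$, and let
$f_j\to f$ in $\dot Y^*$. Suppose that the quantities $M^*(1)$
associated with $v_j=(L+z_j)^{-1}f_j$ are bounded. Then a subsequence of
$v_j$ converges in $\HH_{loc}$ to a solution $v\in\dot Y$ of $(L+1)v=f$
that satisfies \eqref{eq:somm2}.
\end{proposition}

\begin{proof}
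The functions $\nabla v_j=\nabla^bv_j-ibv_j$ are bounded in
$L^1_{loc}(\Omega)$, so a subsequence of $v_j$ converges a.e. The
functions $|v_j|$ are bounded in $H^1_{loc}(\R^n)$, so by Sobolev
embedding it converges in $L^2_{loc}(\R^n)$. Applying \eqref{eq:cacc} to
differences, we get convergence in $\HH_{loc}$. The limit solves the
equation and has $M^*(1)<\infty$, hence lies in $\dot Y$. By Proposition
\ref{pro:main} and Fatou's lemma it satisfies
\begin{equation}\label{eq:tan}
  \int_{r>1}\frac{|\xi_T|^2}r<\infty .
\end{equation}

We now work with $v_j$ and omit the index. Recall that $B_\infty=0$ and
that $\epsilon\int e$ is bounded. Test the equation with $\psi v$. The
imaginary part, and the real part multiplied by $\epsilon$, give
\begin{align*}
  \epsilon\int\psi|v|^2&=\Im\int\psi'\xi_r\overline v+o(1),\\
  \epsilon\int\psi\,a(\xi)&=\epsilon\lambda\int\psi|v|^2+o(1)+O(\epsilon),
\end{align*}
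where we used \eqref{eq:asy}. Moreover
$|\xi_r|^2\le(a^{-1}\hx\cdot\hx)\,a(\xi)$, and
$a^{-1}\hx\cdot\hx\to1$ at infinity. Hence
\[
  2\epsilon\int\psi|\xi_r||v|\le\epsilon\int\psi(|\xi_r|^2+|v|^2)
  \le(1+\lambda)\Im\int\psi'\xi_r\overline v+o(1)+O(\epsilon).
\]
Insert this in \eqref{eq:rad} and let $j\to\infty$ with $R$ fixed. Since
$|\xi_r-iv|^2=|\xi_r|^2+|v|^2-2\Im(\xi_r\overline v)$, the limit satisfies
\begin{equation}\label{eq:rad2}
  \int\psi'|\xi_r-iv|^2\le\nu^{-1}\int\psi'|\xi_T|^2+o(1).
\end{equation}
By \eqref{eq:tan}, $R^{-1}\int_{R<r<2R}|\xi-i\hx v|^2\to0$. This is
equivalent to \eqref{eq:somm2}.
\end{proof}

Condition \eqref{eq:somm} is not linear in $v$. To use it for uniqueness
we need the following fact.

\begin{proposition}\label{pro:lin}
Let $v\in\dot Y\cap\HH_{loc}$ solve $(L+1)v=f\in\dot Y^*$ and satisfy
\eqref{eq:somm}. Then $v$ satisfies \eqref{eq:somm2}. If $f=0$, it also
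satisfies \eqref{eq:condinf}.
\end{proposition}

\begin{proof}
By \eqref{eq:cacc}, $M^*(1)<\infty$. Testing the equation with radial
multiples of $v$, we see that for a.e.\ $r$
\[
  \FF(r):=\Im\int_{S_r}a(\xi,\hx)\overline v\,dS=\Im\int_{\Omega_r}f\overline v .
\]
Thus $\FF$ has a finite limit $\FF_\infty$, which vanishes if $f=0$.
Choose $E_j$ so that $\|\xi-i\hx v\|_{L^2(S_r)}\le1/j$ for $r\in E_j$.
For such $r$,
\[
  \FF(r)=\int_{S_r}\ha|v|^2dS+O(j^{-1})\|v\|_{L^2(S_r)} .
\]
Therefore $\int_{S_r}|v|^2$ and $\int_{S_r}|\xi_r|^2$ tend to
$\FF_\infty$, and $\int_{S_r}|\xi_T|^2$ tends to $0$, uniformly on $E_j$.
This proves the last claim, and by \eqref{eq:B} it shows that
$B_\infty=2\FF_\infty$. Now \eqref{eq:rad}, for one fixed $R$, gives
\eqref{eq:tan}. Since $\Im\int\psi'\xi_r\overline v=\FF_\infty+o(1)$, it
also gives \eqref{eq:rad2}, and we conclude as before.
\end{proof}

\section{Proof of Theorem \ref{the:main}}\label{sec:proof}

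\begin{corollary}[Uniqueness]\label{cor:uniq}
Under the assumptions of Section \ref{sec:rad}, let $v$ be the difference
of two solutions in $\dot Y\cap\HH_{loc}$ of $(L+1)u=f\in\dot Y^*$ that
satisfy \eqref{eq:somm}. Then $v\in\HH$, and $v=0$ if $\rho=0$.
\end{corollary}

\begin{proof}
By Proposition \ref{pro:lin}, both solutions satisfy \eqref{eq:somm2}.
So $v$ satisfies \eqref{eq:somm2}, and hence \eqref{eq:somm}. By the same
proposition it satisfies \eqref{eq:condinf}. Proposition \ref{pro:main}
with $N=0$ now gives $\int_{\Omega_R}e\le C\int_{\Omega_{2\rho}}e$ for
all large dyadic $R$.
\end{proof}

To prove Theorem \ref{the:main}, rescale so that $\lambda=1$ and
$K\le\kappa$. By Theorem \ref{the:smoo}, the functions
$v_\epsilon=(L+1+i\epsilon)^{-1}f$ have $M^*(1)$ bounded for
$0<\epsilon\le1$. By Proposition \ref{pro:rad}, every sequence
$\epsilon_j\downarrow0$ has a subsequence along which $v_\epsilon$
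converges in $\HH_{loc}$ to a solution satisfying \eqref{eq:somm2}, and
hence \eqref{eq:somm}. By Corollary \ref{cor:uniq} there is only one such
solution, so the whole family converges. Each norm on the left of
\eqref{eq:smoo} is lower semicontinuous under convergence in
$\HH_{loc}$, by \eqref{eq:hardy} and Fatou's lemma. Thus
\eqref{eq:smoo} follows from Theorem \ref{the:smoo}.\qed

\section{Proof of Theorem \ref{the:all}}\label{sec:all}

\subsection{Frequencies that are not eigenvalues}

Any given frequency can be rescaled to $\lambda=1$. Since $\eta$ and
$c_1$ tend to zero, \eqref{eq:inf} implies (A) for $r>\rho$ when $\rho$
is large, with $\theta=1$, $A=0$, $K=\kappa$, and with
$\eta/(\nu\kappa^2)$ in place of $\eta$. If $1$ is not an eigenvalue,
Corollary \ref{cor:uniq} gives uniqueness.

Let $\Lambda\subset(0,\infty)$ be a compact set without eigenvalues. We
claim that $v=(L+z)^{-1}f$ satisfies
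\begin{equation}\label{eq:loc}
  M^*(1)+\int_{r>1}\frac{|\xi_T|^2}r\le C\|f\|_{\dot Y^*}^2,\qquad
  \lambda\in\Lambda,\quad0<\epsilon\le1 .
\end{equation}
By Proposition \ref{pro:main} it is enough to bound $M^*(1)$. If this is
impossible, there are $z_j$ and $f_j\to0$ for which $M^*(1)=1$. Lemma
\ref{lem:en} forces $\epsilon_j\to0$. After passing to a subsequence and
rescaling, we have $z_j\to1$ and $M^*(1)\simeq1$. By Proposition
\ref{pro:rad} and uniqueness, a subsequence of $v_j$ tends to zero in
$\HH_{loc}$. Then the right side of \eqref{eq:mainest} tends to zero, and
so does $M^*(1)$. This contradiction proves \eqref{eq:loc}. Part (1) now
follows as in Section \ref{sec:proof}.

\subsection{Absence of eigenvalues}

Under the assumptions of part (2), let $v\in\HH$ solve $(L+1)v=0$. We
show that $v$ vanishes for large $r$. The factor $\exp(C_1\int\eta)$ in
the weight below is a device of Vakulenko and Yafaev, used also in
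\cite{La}.

If $\eta_j$ are the dyadic suprema of $\eta$, we replace $\eta$ by the
larger function $3\sum_j\eta_j(2^j/r+r/2^j)^{-1}$. So we may assume that
$\eta$ is smooth and $r|\eta'|\le\eta$. The parameters $C_1$, $\rho$,
$m\ge1$ and $T\ge5\rho$ will be chosen in this order, and the constants
denoted by $C$ are independent of them. Put
\[
  p(r)=m\bigl(1-\zeta(r/T)\bigr)^2
  \exp\Bigl(C_1\int_\rho^r\eta\frac{ds}s\Bigr),\qquad
  h(r)=\int_\rho^rp\,\frac{ds}s,
\]
and let $u=e^h\zeta(r/2\rho)v$ and $f_0=(L+1)(\zeta(r/2\rho)v)$. Then
$u\in\HH$, and $f_0\in L^2$ is supported in $2\rho\le r\le4\rho$. We now
write $\xi=\nabla^bu$ and $\DD u=2Z\cdot\xi+(n-2)u$. Since
$a\nabla h=pZ/r^2$, we have $\nabla^b\cdot(a\xi)-Vu=F$ with
\[
  V=c_1-1-\ha\frac{p^2}{r^2},\qquad
  F=\frac p{r^2}\DD u+e^hf_0+c_2u+Uu .
\]
Here $U=\dv(pZ/r^2)-(n-2)p/r^2$ satisfies $|U|\le C(\eta p+r|p'|)/r^2$.
From $Z\cdot\hx=r\ha$ and $|\ha-1|+r|\nabla\ha|\le C\eta$ we obtain
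$Z\cdot\nabla V\le W$, where
\[
  W=\eta-Z\cdot\nabla\Bigl(\ha\frac{p^2}{r^2}\Bigr)
  =\eta-2\ha^2\frac{pp'}r+2\frac{p^2}{r^2}+O(\eta)\frac{p^2}{r^2}.
\]
Apply Lemma \ref{lem:mor} with $g=\zeta(r/\rho)(1-\zeta(r/R))$ and
$\phi=(n-2)g$, and let $R\to\infty$. The terms coming from the outer
cutoff tend to zero because $u\in\HH$. With $g=1$, the leading gradient
terms in $I$ cancel:
\[
  I=-(2V+W)|u|^2-2\Re a(\xi,i\beta u)+O(\eta)(|\xi|^2+|V||u|^2).
\]
Since $|\beta|^2+r|c_2|\le\eta$, for $\rho$ large we get
\begin{multline*}
  \int\Bigl(\frac32+2\ha^2\frac{pp'}r\Bigr)|u|^2+\frac p{r^2}|\DD u|^2\\
  \le\int C\eta\Bigl(|\xi|^2+\frac{p^2}{r^2}|u|^2\Bigr)
  +(e^h|f_0|+|U||u|)|\DD u| .
\end{multline*}
To estimate the gradient term, test the equation for $u$ with $\eta u$:
\[
  \int\eta|\xi|^2\le C\int\eta\Bigl(1+\frac{p^2}{r^2}+|U|\Bigr)|u|^2
  +\eta\Bigl(\frac p{r^2}|\DD u|+e^h|f_0|\Bigr)|u| .
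\]
We absorb all terms containing $\DD u$ by the Cauchy--Schwarz
inequality, noting that $p\ge1$ on the support of $f_0$. For $\rho$
large, the result is
\begin{multline*}
  \int\Bigl(1+2\ha^2\frac{pp'}r\Bigr)|u|^2\le
  C_3\int\Bigl(\eta p^2+\eta p+\eta r|p'|+\frac{r^2p'^2}p\Bigr)
  \frac{|u|^2}{r^2}\\
  +C\int r^2e^{2h}|f_0|^2,
\end{multline*}
with $C_3$ independent of the parameters.

Choose $C_1=3C_3$, and then $\rho$ so large that also $\ha^2\ge1/2$ and
$(C_1+C_1^2)\eta\le1$ for $r>\rho$. For $r\le T$ we have $p\ge1$ and
$rp'=C_1\eta p$. So the bracket on the right is at most $3\eta p^2$, and
this contribution is absorbed by $2\ha^2pp'/r$. For $r\ge T$, all the
coefficients containing $p$ are $O(m^2/T^2)$, and they are absorbed by
$1/2$ when $T$ is large. Hence
\[
  \int|u|^2\le C'e^{2h(4\rho)},
\]
with $C'$ independent of $m$ and $T$. For $r\ge5\rho$ we have
$h(r)-h(4\rho)\ge m\log(5/4)$. Letting $m\to\infty$, we find that $v=0$
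for $r>5\rho$.

By elliptic regularity $v\in H^2_{loc}(\Omega)$, and
$|\sum a_{jk}\partial_j\partial_kv|\lesssim|v|+|\nabla v|$ locally. For
real, elliptic, locally Lipschitz $a$, a solution of this inequality
that vanishes on an open subset of a connected open set vanishes
identically \cite[Theorem 17.2.6]{Ho}. Thus $v=0$.

Finally, suppose that (A) holds too. For $\lambda\ge K^2/\kappa^2$,
estimate \eqref{eq:smoo} is given by Theorem \ref{the:main}. For
$\lambda_0\le\lambda\le K^2/\kappa^2$ it follows from \eqref{eq:loc} and
Lemma \ref{lem:in}, by letting $\epsilon\downarrow0$.\qed

\section{Sharpness of the assumptions}\label{sec:ex}

\begin{proposition}\label{pro:ex}
Let $Z=x$.
\begin{enumerate}
\item There are operators on the exterior of a ball that satisfy the
  hypotheses of Theorem \ref{the:main} at $\lambda=1$, except that
  $\eta=O(1/\log r)$ lies only in $\bigcap_{p>1}\ell^pL^\infty$, and for
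  which uniqueness fails. Any one of $c$, $a-I$ and $b$ can be taken as
  the only nonzero perturbation.
\item For $\theta=0$, estimate \eqref{eq:smoo} fails.
\item For all $\delta<1$ and $K>0$ there is a smooth $c$ on $\R^3$, with
  $\langle x\rangle^\delta|c|\le K$, such that $(\Delta-c+1)v=0$ has a
  nonzero solution in $H^2(\R^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the construction of von Neumann and Wigner \cite{NW}. For a smooth
function $h$ vanishing near $0$, set
\[
  U(s)=\exp\Bigl(-\int_0^sh(t)\sin^2t\,dt\Bigr)\sin s,\qquad
  V=h^2\sin^4s-h'\sin^2s-2h\sin2s .
\]
Direct computation gives $U''=(V-1)U$.

(1) Take $h=1/(s\log s)$ for large $s$. Then $U,U'\to0$ and
$|V|+|V'|\lesssim h$. In each of the following cases $v$ is a radial
solution of $(L+1)v=0$ on $\Omega=\{r>r_0\}$, where $r_0$ is a large
zero of $v$.

\emph{Electric case.} Let $n=3$, $c=c_2=V(r)$ and $v=U(r)/r$. Then
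$r|c_2|\lesssim1/\log r$.

\emph{Metric case.} Let $n=3$, $a=\alpha I$ with
$1/\alpha=1-V+2r^{-2}$, and $v=-(rU)'/r^2$. One checks that
$r^2\alpha v'=rU$, so $(r^2\alpha v')'=-r^2v$. Moreover $\alpha\to1$ and
$r|\alpha'|\lesssim1/\log r$.

\emph{Magnetic case.} Let $n=4$ and $b=B(r)\mathsf J\hx$, where
$\mathsf J$ is the standard complex structure of $\R^4$. Then
$L=\Delta-B^2$ on radial functions, and $|\beta|=|(rB)'|$. Choose $s(r)$
with $s'=(1-1/\log r)^{1/2}$ for large $r$. Put
$v=r^{-3/2}(s')^{-1/2}U(s(r))$ and
\[
  B^2=\frac1{\log r}+s'^2V(s)+(s')^{1/2}\bigl((s')^{-1/2}\bigr)''-\frac3{4r^2}.
\]
Then $(L+1)v=0$. For large $r$ we have $B^2\simeq1/\log r$ and
$|(B^2)'|\lesssim1/(r\log r)$, so $|\beta|^2\lesssim1/\log r$.

In all three cases $\int_{S_R}e\,dS\to0$. Thus $v$ is a nonzero solution
in $\dot Y\cap\HH_{loc}$ that satisfies \eqref{eq:somm}. The pointwise
bounds in (A) hold with $K=\kappa$ and $\eta=C/\log r\le1$, if $r_0$ is
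large.

(2) Let $b=0$, $c=0$ and $a=\alpha I$, where $\alpha=r^2$ for
$1/2\le r\le1$, and $\alpha$ is continuous and locally constant
elsewhere. Then (A) holds with $\theta=0$ and
$\eta=\mathbf 1_{[1/2,1]}$. Let $0\ne\chi\in C_c^\infty(1/2,1)$, let $Y_k$ be
a normalized spherical harmonic of degree $k$, and put
$v=\chi(r)Y_k(\hx)$ and $\lambda=k(k+n-2)$. Then
$(L+\lambda)v=(r^2\chi''+(n+1)r\chi')Y_k$ is bounded in $\dot Y^*$,
while $\lambda^{1/2}\|v\|_{\dot Y}\to\infty$ as $k\to\infty$.

(3) Take $h=3\zeta(s/r_0)/s$, $c=V(r)$ and $v=U(r)/r$. Then $U$ and $U'$
are $O(r^{-3/2})$, so $v\in H^2(\R^3)$. Finally
$\langle x\rangle^\delta|c|\lesssim r_0^{\delta-1}$, which is
arbitrarily small for large $r_0$.
\end{proof}

\end{document}
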